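# Uniqueness of Motion and Object Reconstruction in Cone-Beam Tomography

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether cone-beam radiographs of an unknown object in an unknown rigid motion determine the object and the motion up to a similarity. A generic source path has no subarc in a real analytic surface, and we characterize the compactly supported objects of nonzero mass which are determined along every such path. The only exceptions are the densities layered on confocal ellipsoids and one family of axially symmetric objects. Each of these shares its radiographs, on an open set of source positions, with an object that is not similar to it. For a generic smooth object, we prove uniqueness along every path which is not straight, including exact circles and helices.

## 1. Introduction

Reconstruction formulas in computed tomography need to know where the source and the detector were during each exposure. If the patient moves or the gantry does not follow its nominal path, this information has to be extracted from the radiographs, and one has to ask whether they contain it at all.

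For parallel beams, this question has a long history. Uniqueness of the unknown viewing directions was established in the plane by Goncharov [7] and by Basu and Bresler [2]. In three dimensions, the directions can be found with the common line method [10], and Lamberg [12] proved uniqueness for generic objects. An infinitesimal common line method for continuous rotations was introduced in [5]. Elbau and Schmutz [6] showed that this method, and its counterpart for diffraction data, succeed for generic objects.

Most medical and industrial scanners use a point source, however, and the Fourier slice theorem behind these results is then not available. If the geometry is known, any source curve outside the convex hull of the object determines the object [9]. If it is unknown, one can calibrate with markers [11, 14], enforce the consistency conditions which follow from Grangeat's formula [1, 8, 13], or optimize the geometry numerically [16, 17, 18]. Consistency with the data is a priori only a necessary condition for a geometry to be correct, as is pointed out in [18]. To our knowledge, it has remained open whether marker-free cone-beam data determine an arbitrary rigid motion, even for generic objects.

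We answer this question in two complementary forms.

- Section 2 treats all objects under generic motions. We introduce focal objects in Definition 2.3 and show in Proposition 2.6 that each of them is ambiguous. Theorem 2.10, the main result, states that every other object is uniquely determined. The competing object and the competing motion are arbitrary.
- Section 3 treats all motions of generic objects. Proposition 3.3 gives a criterion for uniqueness along every path that is not straight, and Theorem 3.4 shows that it holds generically.

### 1.1. Experimental setup

A point source and a flat detector are mounted in a known position relative to each other. In coordinates attached to the object, the state of the scanner is a *pose* $(a,R)\in\mathbb R^3\times \mathrm{SO}(3)$, where $a$ is the source position and $Re_3$ is the detector normal. For an attenuation coefficient $f$, the *measurement* is the function $\theta\mapsto D_af(R\theta)$, where
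$$D_af(\theta)=\int_0^\infty f(a+t\theta)\,dt,\qquad \theta\in S^2 .$$
We assume that the radiographs are not truncated. Let $K_f$ be the convex hull of the support of $f$. We only consider *admissible* poses, for which $(x-a)\cdot Re_3>0$ for all $x\in K_f$, so that the object is in front of the source. The formula
$$\langle D_af,\varphi\rangle=\Big\langle f,\ |x-a|^{-2}\,\varphi\Big(\frac{x-a}{|x-a|}\Big)\Big\rangle \tag{1.1}$$
then extends the measurement to distributions.

### 1.2. Reconstruction problem

**Definition 1.1.** The set $\mathcal O$ of objects consists of all real, compactly supported distributions $f$ on $\mathbb R^3$ with mass $\langle f,1\rangle\ne0$.

A *similarity* is a map $Sx=\lambda Qx+c$ with $\lambda>0$ and $Q\in\mathrm{SO}(3)$. We define $f_S$ by $\langle f_S,\varphi\rangle=\lambda^2\langle f,\varphi\circ S\rangle$, which for functions means $f_S(Sx)=f(x)/\lambda$, and call $f_S$ *similar* to $f$. The measurement of $f_S$ at $(Sa,QR)$ equals that of $f$ at $(a,R)$, so we can at best reconstruct up to a similarity.

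**Definition 1.2.** Let $f,g\in\mathcal O$. A triple $(a,b,Q)\in\mathbb R^3\times\mathbb R^3\times\mathrm{SO}(3)$ is a *match* if, for some $R$, the poses $(a,R)$ and $(b,QR)$ are admissible for $f$ and $g$, respectively, and yield the same measurement. The match is *true* if $g=f_S$ with $Sx=\lambda Q(x-a)+b$ for some $\lambda>0$, and *false* otherwise.

For a true match, $\lambda^2$ is the ratio of the masses. Being true is therefore a closed condition.

Our main tool is the Fantappiè transform
$$F(\omega,s)=\langle f,(s-\omega\cdot x)^{-2}\rangle\quad\text{on}\quad \Omega_f=\{(\omega,s)\in\mathbb R^3\times\mathbb R : s>\omega\cdot x\text{ for all }x\in K_f\}.$$
We denote the transform of $g$ by $G$. The function $F$ is real analytic and homogeneous of degree $-2$ on the convex cone $\Omega_f$. For fixed $\omega$, it extends holomorphically to all $s\in\mathbb C$ outside the interval $\omega\cdot K_f$, and for large $s$,
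$$F(\omega,s)=\sum_{k\ge0}(k+1)\langle f,(\omega\cdot x)^k\rangle\, s^{-k-2}. \tag{1.2}$$
Hence its restriction to any open set determines $f$. The next lemma is a variant of the classical relations between cone-beam data and functions of planes [8, 9].

**Lemma 1.3.** *A triple $(a,b,Q)$ is a match if and only if, for all $\omega$ in a nonempty open set, $(\omega,a\cdot\omega)\in\Omega_f$, $(Q\omega,b\cdot Q\omega)\in\Omega_g$, and*
$$F(\omega,a\cdot\omega)=G(Q\omega,b\cdot Q\omega). \tag{1.3}$$
*For a match, (1.3) holds wherever both sides are defined.*

*Proof.* The two poses are admissible exactly if $\omega=-Re_3$ satisfies the two inclusions. By (1.1), the difference of the two sides of (1.3) is $\langle u,(\omega\cdot\theta)^{-2}\rangle$ with $u=D_af-D_bg\circ Q$. Suppose that it vanishes near $\omega_0$. Differentiating in $\omega$ shows that $(\omega_0\cdot\theta)^{-2}u$ annihilates all polynomials in $\theta/(\omega_0\cdot\theta)$. Since $u$ is supported in the open hemisphere $\omega_0\cdot\theta<0$, we get $u=0$. The converse is clear. ∎

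We will use the uniqueness for a known geometry [9] in the following form.

**Lemma 1.4.** *Let $\lambda\neq0$, and let $(a,\lambda Qa+c,Q)$ be a match for all $a$ on a nonconstant continuous curve. Then $\lambda>0$ and $g=f_S$ with $Sx=\lambda Qx+c$.*

*Proof.* After shortening the curve, there is an open set of $\omega$ for which (1.3) holds along the curve and $a\cdot\omega$ is nonconstant. For such $\omega$, we have $F(\omega,s)=G(Q\omega,\lambda s+c\cdot Q\omega)$ for $s$ in an interval.

The singularities of the left-hand side lie to the left of this interval. For $\lambda<0$, those of the right-hand side lie to the right of it. Then $F(\omega,\cdot)$ would be entire, and thus zero, contradicting (1.2). So $\lambda>0$, and the transforms of $g$ and $f_S$ agree on an open set. ∎

## 2. Reconstruction for generic motions

**Problem 2.1.** Which objects $f\in\mathcal O$ are determined up to a similarity by their measurements along a generic, unknown motion?

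The answer is given in terms of the vector field
$$m(\omega,s)=\frac{\omega\times\nabla_\omega F(\omega,s)}{\partial_sF(\omega,s)} .$$
It is homogeneous of degree one and orthogonal to $\omega$. It is analytic near $(0,1)$ because $\partial_sF(0,1)=-2\langle f,1\rangle\ne0$. Translating $f$ by $-c$ replaces it by $m(\omega,s+c\cdot\omega)+\omega\times c$. Below, $\operatorname{curl}$ always acts on $\omega$.

**Lemma 2.2.** *Let $Pm=\omega\times W$, where $P\neq0$ and the components of $W$ are homogeneous polynomials in $(\omega,s)$ of the same degree. Then*
$$P\;\omega\cdot\operatorname{curl}W=(\omega\times W)\cdot(\partial_sW-\nabla_\omega P). \tag{2.1}$$

*Proof.* On an open subset of $S^2\times\mathbb R$, the form $dF$ is a nonzero multiple of $ds+\mu$ with $\mu=W\cdot d\omega/P$. The Frobenius condition reads $d_\omega\mu=\mu\wedge\partial_s\mu$. Multiplying by $P^2$ and dividing by the area form of $S^2$ gives (2.1) on this set. Both sides are homogeneous polynomials of the same degree, so they agree everywhere. ∎

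### 2.1. Objects which do not allow for a unique reconstruction

**Definition 2.3.** We call $f\in\mathcal O$ *focal* if there are $c\in\mathbb R^3$ and a linear map $n\colon\mathbb R^4\to\mathbb R^3$ with
$$(s-c\cdot\omega)\,m(\omega,s)=\omega\times n(\omega,s).$$

**Example 2.4.** (a) For a diagonal matrix $\Lambda\ge0$ and $r\in\mathbb R$, let the homeoid $\nu_{\Lambda,r}$ be the image of the normalized measure on $S^2$ under $(\Lambda+r^2)^{1/2}$. By Archimedes' theorem, its marginal in a direction $\omega\in S^2$ is uniform on an interval of half-length $(\omega\cdot\Lambda\omega+r^2)^{1/2}$. Its transform is therefore $(s^2-\omega\cdot\Lambda\omega-r^2)^{-1}$ for $|\omega|=1$. For a nonzero function $0\le\chi\in C_c^\infty((0,\infty))$, the superposition
$$f=\int\nu_{\Lambda,r}\,\chi(r)\,dr$$
of confocal homeoids is a smooth, nonnegative function. It is focal with $c=0$ and $n=-\Lambda\omega$.

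(b) The beta distribution with parameters $\beta$ and $2-\beta$ on a segment $[p_1,p_2]$ has the transform $(s-\omega\cdot p_1)^{-\beta}(s-\omega\cdot p_2)^{\beta-2}$. It is focal, and for $\beta\ne1$ it has no center of symmetry.

These examples represent the only two types.

**Lemma 2.5.** *After a rigid motion, a focal object has one of the following forms, where $|\omega|=1$.*

*(I) $F(\omega,s)=\Psi(s^2-\omega\cdot\Lambda\omega)$ for large $s$, with a function $\Psi$ and a diagonal matrix $\Lambda$ with entries $\Lambda_1\ge\Lambda_2\ge\Lambda_3=0$.*

*(II) $f$ is invariant under rotations around $e_3$, and $F(\omega,s)=\Theta(s,\omega_3)$, where for some constants $\sigma,\tau\ne0$,*
$$s\,\partial_h\Theta(s,h)=(\sigma s+\tau h)\,\partial_s\Theta(s,h)\qquad\text{for }|h|<1. \tag{2.2}$$

*Conversely, such objects are focal. In particular, every focal object has at least three mirror planes.*

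*Proof.* After a translation, $sm=\omega\times(sw+N\omega)$ with a vector $w$ and a matrix $N$. Equation (2.1) becomes $s\,\omega\cdot\operatorname{curl}(N\omega)=\det(\omega,N\omega,w)$. So $N$ is symmetric and $\det(\omega,N\omega,w)=0$. We may add a multiple of the identity to $N$.

If $w=0$, then $dF$ is a multiple of $d(s^2+\omega\cdot N\omega)$ on $S^2\times\mathbb R$, which gives (I).

If $w=\sigma e_3\ne0$, the form $\omega\cdot N\omega$ is invariant under rotations around $e_3$, so we can take $N=\tau e_3e_3^\top$. Then $e_3\cdot m=0$, hence $F$ and $f$ are axially symmetric and (2.2) holds. For $\tau=0$, the function $\Theta$ depends only on $s+\sigma h$, and a translation gives (I) with $\Lambda=0$.

The converse follows by differentiation, and $f$ inherits the reflection symmetries of $F$. ∎

The first part of the next proposition is related to the classical theorem of Chasles and Jacobi that the cones from a point tangent to confocal quadrics are confocal.

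**Proposition 2.6.** *For every focal $f$, there are an object $g$ not similar to $f$ and a nonempty open set of points $a$, each of which occurs in a match $(a,b,Q)$. For type (I), $g$ can be chosen such that every measurement of $f$ is a measurement of $g$.*

*Proof.* We normalize $\langle f,1\rangle=1$. Similar objects of mass one are congruent, so they have the same moment of inertia $I(f)=\langle f,|x|^2\rangle-|\langle f,x\rangle|^2$.

*Type (I).* The $x_3$-marginal of $f$ is even. Let $r_0$ be the largest point of its support. Then $\Psi(y^2)=F(e_3,y)$ extends analytically to $y>r_0$, and $\Psi$ is singular at $r_0^2$. For a diagonal matrix $\Lambda'\ge0$, define
$$\langle g,\varphi\rangle=\big\langle f,\ \partial_{x_3}\big(x_3\langle\nu_{\Lambda',x_3},\varphi\rangle\big)\big\rangle .$$
The test function is smooth in $x_3$, since for a vanishing entry of $\Lambda'$ we may replace the semi-axis $|x_3|$ by $x_3$. The distribution $g$ has mass one and is supported in the image $E_{\Lambda'}$ of the closed unit ball under $(\Lambda'+r_0^2)^{1/2}$. From
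$$2\,\partial_r\frac{r}{y^2-r^2}=(y-r)^{-2}+(y+r)^{-2},$$
we obtain $G(\omega,s)=\Psi(s^2-\omega\cdot\Lambda'\omega)$ for $|\omega|=1$ and $s>(\omega\cdot\Lambda'\omega+r_0^2)^{1/2}$. The choice $\Lambda'=\Lambda$ returns $f$, so $K_f\subset E_\Lambda$. The singularity of $\Psi$ forces $K_f=E_\Lambda$.

Now let $\Lambda'=\Lambda+\delta e_1e_1^\top$ with $\delta>0$, so that $I(g)=I(f)+\delta/3$. Given $a\notin K_f$, choose $b\in\mathbb R^3$ with
$$b_j^2=\frac{\Lambda_1-\Lambda_j}{\Lambda_1+\delta-\Lambda_j}\,a_j^2\quad(j=2,3),\qquad |b|^2=|a|^2+\delta .$$
The formula
$$\det(t-\Lambda+aa^\top)=\prod_j(t-\Lambda_j)\Big(1+\sum_j\frac{a_j^2}{t-\Lambda_j}\Big)$$
shows that $\Lambda-aa^\top$ and $\Lambda'-bb^\top$ have the same characteristic polynomial. Hence $Q^\top(bb^\top-\Lambda')Q=aa^\top-\Lambda$ for some $Q\in\mathrm{SO}(3)$.

The set of $\omega$ with $(\omega,a\cdot\omega)\in\Omega_f$ is one of the two components of $\{\omega\cdot(aa^\top-\Lambda-r_0^2)\omega>0\}$. After changing the sign of $b$ if necessary, $(Q\omega,b\cdot Q\omega)\in\Omega_g$ for all these $\omega$, and (1.3) holds. So $(b,QR)$ is admissible whenever $(a,R)$ is, and the measurements agree.

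*Type (II).* The Fourier transform of $f$ has the form $\hat f(k)=\psi(k\cdot k,k_3)$ with an entire function $\psi$. For $0<\alpha<1$, put
$$\hat g(k)=\psi(k\cdot k,\alpha k_3)=\hat f(k'),\qquad k'=\Big(\sqrt{k_1^2+k_2^2+(1-\alpha^2)k_3^2},\ 0,\ \alpha k_3\Big).$$
We have $|k'|\le|k|$ on $\mathbb C^3$, and $k'$ is real for real $k$. So $\hat g$ is of exponential type and polynomially bounded on $\mathbb R^3$. By the Paley–Wiener–Schwartz theorem [15, Chapter VII], $g\in\mathcal O$, and both $f$ and $g$ are supported in a ball $|x|\le\rho$ independent of $\alpha$. Comparing marginals gives $G(\omega,s)=\Theta(s,\alpha\omega_3)$ for $|\omega|=1$ and $s>\rho$.

Inserting (1.2) into (2.2) shows that the variance of $f$ in a direction $\omega\in S^2$ is $v-\tau\omega_3^2/3$ with a constant $v$. Thus $I(g)-I(f)=\tau(1-\alpha^2)/3\ne0$.

Let $(p(u),e(u))$ solve $p'=-(\sigma p+\tau e)$, $e'=p$ with $p(0)=a$ and $e(0)=e_3$. By (2.2), the value $\Theta(p\cdot\omega,e\cdot\omega)$ does not depend on $u$. Fix $a_0$ with $|a_0|>\rho$ and $a_0\cdot e_3\neq0$. The derivative of $|e|$ at $u=0$ is $a\cdot e_3$. So for $\alpha$ close to $1$ and all $a$ near $a_0$, there is a small $u$ with $|e(u)|=\alpha$. Choose $Q$ with $Qe(u)=\alpha e_3$ and set $b=Qp(u)$. Then
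$$G(Q\omega,b\cdot Q\omega)=\Theta(p(u)\cdot\omega,e(u)\cdot\omega)=F(\omega,a\cdot\omega)$$
for unit vectors $\omega$ near a fixed $\omega_0\ne\pm e_3$ with $a_0\cdot\omega_0>\rho$. By homogeneity and Lemma 1.3, $(a,b,Q)$ is a match. ∎

For the objects of Example 2.4(a), the competitor is $\int\nu_{\Lambda',r}\chi(r)\,dr$. The ambiguity thus occurs among smooth, nonnegative functions, and no amount of data removes it.

### 2.2. The infinitesimal matching equation

To show that there are no further ambiguities, we differentiate the consistency relation, as is done for common lines in [5]. Here the derivative is taken with respect to the source position.

**Proposition 2.7.** *Let $f,g\in\mathcal O$, where $f$ is not focal. Let $b$ and $Q$ be smooth maps on a nonempty open set $U\subset\mathbb R^3$ such that $(a,b(a),Q(a))$ is a match for every $a\in U$. Then at least one of these matches is true.*

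*Proof.* Define matrices $A(a)$ and $B(a)$ by
$$A\xi=Q^\top\partial_\xi b,\qquad (B\xi)\times y=Q^\top(\partial_\xi Q)\,y\qquad(\xi,y\in\mathbb R^3).$$
After shrinking $U$, the rank of $B$ is constant, and there is an open set $O$ such that (1.3) holds and $\partial_sF(\omega,a\cdot\omega)\ne0$ on $U\times O$. Let $v(a,\omega)$ be the common value in (1.3). Its gradient in $a$, computed from either side, is
$$\partial_sF\;\omega=\partial_sG\;A^\top\omega+B^\top(\omega\times\nabla_\omega v).$$
With $m_a(\omega)=m(\omega,a\cdot\omega)+\omega\times a$, we have $\omega\times\nabla_\omega v=\partial_sF\;m_a$. Setting $\gamma=\partial_sG/\partial_sF$, we obtain
$$\omega-B^\top m_a(\omega)=\gamma\,A^\top\omega,\qquad \omega\cdot m_a(\omega)=0. \tag{2.3}$$
We distinguish three cases.

- *Rank $B\le1$.* Then $Q$ is constant on a connected surface $\Sigma\subset U$. Its tangent vectors $\xi$ satisfy $B\xi=0$, so (2.3) gives $\omega\cdot\xi=\gamma\,\omega\cdot A\xi$. For a tangent basis $\xi_1,\xi_2$, it follows that $(\omega\cdot\xi_1)(\omega\cdot A\xi_2)=(\omega\cdot\xi_2)(\omega\cdot A\xi_1)$. Hence $A\xi_j=\lambda\xi_j$ with a common factor $\lambda\neq0$. So $d(Q^\top b)=\lambda\,da$ on $\Sigma$, and $d\lambda\wedge da=0$ shows that $\lambda$ is constant. By Lemma 1.4, the matches over $\Sigma$ are true.

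- *Rank $B=2$.* Let $\xi$ and $k$ span the kernels of $B$ and $B^\top$, and let $L$ be a right inverse of $B^\top$ on $\xi^\perp$. Then (2.3) gives $A\xi\ne0$ and
$$m_a=y-\frac{\omega\cdot y}{\omega\cdot k}\,k,\qquad y=L\Big(\omega-\frac{\omega\cdot\xi}{\omega\cdot A\xi}\,A^\top\omega\Big). \tag{2.4}$$

- *Rank $B=3$.* Put $Y=B^{-\top}$ and $T=YA^\top$. Then $m_a=Y\omega-\gamma T\omega$ and $\omega\cdot Y\omega=\gamma\,\omega\cdot T\omega$. An invertible $3\times3$ matrix is not antisymmetric, so neither quadratic form is zero, and
$$m_a=Y\omega-\frac{\omega\cdot Y\omega}{\omega\cdot T\omega}\,T\omega. \tag{2.5}$$

In the last two cases, each $m_a$ is a rational function with a denominator of degree at most two. By Lemma A.2, $m=Z/P$ is then rational, with a reduced denominator $P$ which is monic in $s$ and of degree at most two.

Since $\omega\cdot Z=0$, the exactness of the Koszul complex gives $Z=\omega\times W$ with a polynomial $W$. If $\deg P\le1$, then $f$ is focal, contrary to the assumption. So $\deg P=2$, and after a translation of $f$, we have $P=s^2+\omega\cdot C\omega$ with a symmetric matrix $C$. Lemma B.1 excludes this for rank two, and Lemmas B.2 and B.3 exclude it for rank three. ∎

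### 2.3. Characterization of the reconstructible objects

Analyticity allows us to pass from open sets of sources to curves.

**Definition 2.8.** A subset of $\mathbb R^3$ is *thin* if it is covered by countably many embedded real analytic surfaces. A continuous path $a\colon[0,1]\to\mathbb R^3$ is *transcendental* if none of its restrictions to an interval of positive length lies in such a surface.

**Lemma 2.9.** *For $0\le k\le\infty$, the transcendental paths form a residual subset of $C^k([0,1];\mathbb R^3)$. A transcendental path lies outside a given thin set for a dense set of times.*

*Proof.* Suppose that $a$ is not transcendental. Up to a permutation of the coordinates, we then have $|(a_1,a_2)-y|\le r$ and $a_3=\varphi(a_1,a_2)$ on an interval $J$. Here $\varphi$ is holomorphic and bounded by an integer $n$ on the complex ball of radius $2r$ around $y$, and $J$, $y$, $r$ can be chosen rational.

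For fixed $(J,y,r,n)$, these paths form a closed set by Montel's theorem. If it had interior points, it would contain $p+\varepsilon\chi e_3$ with a polynomial path $p$, a number $\varepsilon>0$, and a smooth function $\chi$ which is not analytic on $J$. This is impossible because $\varepsilon\chi=\varphi(p_1,p_2)-p_3$.

For the second claim, we cover the thin set by countably many compact pieces of analytic surfaces. Their preimages are closed and have empty interior, so Baire's theorem applies. ∎

**Theorem 2.10.** *Let $f\in\mathcal O$ not be focal, and let $g\in\mathcal O$ be arbitrary.*

1. *The set of points $a$ which occur in a false match is thin.*
2. *Let the measurements of $f$ at the poses $(a(t),R(t))$ agree with those of $g$ at the poses $(b(t),\tilde R(t))$ for $t\in[0,1]$, where $a$ is transcendental. Then $g$ is similar to $f$.*
3. *If, in addition, both motions are continuous and $f$ is not axially symmetric, then there is one similarity $Sx=\lambda Qx+c$ with $g=f_S$, $b(t)=Sa(t)$, and $\tilde R(t)=QR(t)$ for all $t$.*

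*For every focal $f$, statement 2 fails for some $g$ and some smooth transcendental path.*

*Proof.* Let $\mathcal W$ be the open set of triples $(a,b,Q)$ which satisfy the admissibility condition of Definition 1.2 but are not true matches. With $u=D_af-D_bg\circ Q$, consider
$$\Xi(a,b,Q)=\langle u\otimes u,e^{\theta\cdot\theta'}\rangle=\sum_{k\ge0}\frac1{k!}\,\big|\langle u,\theta^{\otimes k}\rangle\big|^2 .$$
By (1.1), this function is real analytic on $\mathcal W$, and its zeros are exactly the false matches. The zero set of a real analytic function is a countable union of connected analytic submanifolds [3, Section 2].

If the projection $(a,b,Q)\mapsto a$ had rank three at a point of one of these manifolds, it would have a smooth local section consisting of false matches. This contradicts Proposition 2.7, so the rank is at most two everywhere. By the rank theorem, the points of maximal rank in each manifold have a thin image. The remaining points form a proper analytic subset, which we decompose in the same way. Induction on the dimension proves statement 1.

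By Lemma 2.9, the matches $(a(t),b(t),\tilde R(t)R(t)^\top)$ are therefore true for a dense set of times, which proves statement 2.

For continuous motions, they are true for all $t$, and the corresponding similarities $S_t$ depend continuously on $t$. The maps $S_0^{-1}S_t$ are rigid motions which preserve $f$. These form a closed group of rotations around the center of mass, which is finite unless $f$ is axially symmetric. Hence $S_t$ is constant, which proves statement 3.

For the last claim, we choose a transcendental path in the open set of Proposition 2.6. ∎

**Remark 2.11.** By Lemma 2.5, the theorem covers every object with at most two mirror planes. The path may be arbitrarily short. Since similarities preserve orientation, the handedness is recovered as well, in contrast to the parallel-beam case. Thin sets have measure zero, so statement 1 also applies to random poses whose source position has a density.

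## 3. Reconstruction for generic objects

Exact circles and helices are thin, so they require a different argument.

**Problem 3.1.** Is a generic smooth object determined, together with its motion, along every source path that is not straight?

Let $\mathcal Rf(\omega,s)$ be the integral of $f\in C_c^1(\mathbb R^3)$ over the plane $\omega\cdot x=s$, where $|\omega|=1$. Grangeat's formula [8] states that
$$\partial_s\mathcal Rf(\omega,a\cdot\omega)=\int_{S^2\cap\omega^\perp}\omega\cdot\nabla_\theta D_af(\theta)\,d\theta. \tag{3.1}$$
As in [1], we compare these values on the planes through two sources.

**Definition 3.2.** A *pencil* is a pair $\pi=(p,R)\in\mathbb R^3\times\mathrm{SO}(3)$, taken modulo shifts of $p$ along $Re_3$. Its planes are $\omega_\varphi\cdot x=\omega_\varphi\cdot p$ with $\omega_\varphi=R(\cos\varphi,\sin\varphi,0)$. We put
$$\Phi_f(\pi)(\varphi)=\partial_s\mathcal Rf(\omega_\varphi,\omega_\varphi\cdot p)$$
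and call $f$ *separating* if $\Phi_f$ is injective on the five-dimensional manifold of pencils.

**Proposition 3.3.** *Let $f,g\in\mathcal O\cap C^1_c(\mathbb R^3)$, where $f$ is separating. Let their measurements at $(a(t),R(t))$ and $(b(t),\tilde R(t))$ agree for $t\in[0,1]$, where $a$ is continuous and not contained in a line. Then there is a similarity $Sx=\lambda Qx+c$ with $g=f_S$, $b(t)=Sa(t)$, and $\tilde R(t)=QR(t)$ for all $t$.*

*Proof.* Put $Q_t=\tilde R(t)R(t)^\top$. Given $t$ and $t'$, choose $R_0$ such that $b(t)-b(t')$ is a multiple of $R_0e_3$. By (3.1),
$$\Phi_f(a(t),Q_t^\top R_0)=\Phi_g(b(t),R_0)=\Phi_g(b(t'),R_0)=\Phi_f(a(t'),Q_{t'}^\top R_0).$$
Hence $Q_t=Q_{t'}=:Q$, and $a(t)-a(t')$ is a multiple of $Q^\top R_0e_3$. Since $R_0$ is arbitrary if $b(t)=b(t')$, we find in all cases that $a(t)-a(t')$ is a multiple of $Q^\top(b(t)-b(t'))$.

For three sources forming a nondegenerate triangle, the three factors must be equal and nonzero. Every other source forms such a triangle with two of these three. Thus $b(t)=\lambda Qa(t)+c$ with constants $\lambda\ne0$ and $c$, and Lemma 1.4 completes the proof. ∎

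Let $\mathcal D_+$ be the set of nonnegative smooth functions supported in a fixed closed ball, with the $C^\infty$ topology. As in the genericity proofs of [6], we use compactness to obtain closed exceptional sets and then leave them by adding small bumps.

**Theorem 3.4.** *The separating functions form a residual subset of $\mathcal D_+$.*

*Proof.* Let $\pi\ne\pi'$ be two pencils. Either their planes agree with opposite orientation for all $\varphi$, in which case $\Phi_f(\pi')=-\Phi_f(\pi)$ for every $f$, or they agree for only finitely many $\varphi\in[0,2\pi)$.

Choose angles $\varphi_1,\dots,\varphi_{11}$ for which the planes of $\pi$ are distinct and meet the open ball. In the second case, we also require them to differ from all planes of $\pi'$ at these angles, which excludes finitely many values at each step. Placing a small bump near one point of each chosen plane of $\pi$, we obtain $\psi_1,\dots,\psi_{11}\in\mathcal D_+$ such that the matrix
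$$\big(\Phi_{\psi_i}(\pi)(\varphi_j)-\Phi_{\psi_i}(\pi')(\varphi_j)\big)_{i,j}$$
is diagonal and invertible. It remains invertible on a compact neighborhood $\mathcal K$ of $(\pi,\pi')$.

The set $\mathcal S_{\mathcal K}$ of all $f\in\mathcal D_+$ for which $\Phi_f$ takes equal values on some pair in $\mathcal K$ is closed. Fix $f\in\mathcal D_+$. For each pair in $\mathcal K$, exactly one $t\in\mathbb R^{11}$ makes the two values for $f+\sum_it_i\psi_i$ agree at all angles $\varphi_j$, and this $t$ depends smoothly on the pair. The pairs form a manifold of dimension ten, so these $t$ form a null set.

Thus $f+\sum_it_i\psi_i\notin\mathcal S_{\mathcal K}$ for suitable, arbitrarily small $t_i>0$, and $\mathcal S_{\mathcal K}$ is nowhere dense. Countably many sets $\mathcal K$ cover all pairs of distinct pencils. ∎

## 4. Conclusion

Cone-beam radiographs under an unknown rigid motion determine an object along every transcendental path if and only if the object is not focal. For generic smooth objects, they determine the object and the motion along every path that is not straight. In these cases, a marker-free calibration which fits exact data has found the correct object up to a similarity.

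Our results assume untruncated radiographs and a known position of the detector relative to the source, and they do not address stability. We have not characterized the exceptional objects for an individual analytic path.

## A. Rational functions

For a polynomial $P$ in $(\omega,s)$, we write $P_a(\omega)=P(\omega,a\cdot\omega)$. A quotient $Z/P$ with a vector-valued numerator is *reduced* if $P$ and the components of $Z$ have no common factor.

**Lemma A.1.** *If $Z/P$ is a reduced quotient of homogeneous polynomials, then $P_a\neq0$ and $Z_a/P_a$ is reduced for all $a$ outside a finite union of planes.*

*Proof.* We have $P_a=0$ for only finitely many $a$. The common zero set of $P$ and $Z$ in $\mathbb{CP}^3$ has dimension at most one. A common factor of $P_a$ and $Z_a$ forces one of its finitely many irreducible curves into the plane $s=a\cdot\omega$. For each curve, this restricts $a$ to a proper affine subspace. ∎

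**Lemma A.2.** *In the setting of the proof of Proposition 2.7, let every $m_a$, $a\in U$, be rational with a denominator of degree at most two. Then $m=Z/P$ is a reduced quotient of real homogeneous polynomials with $\deg P\le2$ and $P(0,1)=1$.*

*Proof.* We use Hurwitz's theorem that a holomorphic function on a polydisc which is rational in each variable separately is rational [4, Chapter IX].

Fix $(a_0,\omega_0)\in U\times O$ and a vector $\eta$ not parallel to $\omega_0$. Choose linear coordinates on $\mathbb R^4$ whose four basis vectors are close to $(\eta,a_0\cdot\eta)$. Every coordinate line passing near $(\omega_0,a_0\cdot\omega_0)$ then lies in a hyperplane $s=a\cdot\omega$ with $a\in U$.

For a component $u$ of $m$ and a coordinate $t$, the Wronskian in $t$ of $1,t,t^2,t^3,u,tu,t^2u$ therefore vanishes near this point. It then also vanishes on a complex polydisc. So $u$ is separately rational there, and hence rational.

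The degree bound follows from Lemma A.1. Finally, $m$ is holomorphic in a complex neighborhood of $(0,1)$. If $P(0,1)=0$, then $Z$ would vanish on a piece of the hypersurface $P=0$, and the quotient would not be reduced. ∎

## B. Technical results for the proof of Proposition 2.7

Throughout this appendix, $m=Z/P$ is reduced and $P=s^2+\omega\cdot C\omega$. By Lemma A.1, we may shrink $U$ so that $P_a$ is the reduced denominator of $m_a$ for all $a\in U$. We write $[x]$ for the matrix of $y\mapsto x\times y$ and $\operatorname{adj}$ for the adjugate.

**Lemma B.1.** *The rank of $B$ is not two.*

*Proof.* Otherwise, (2.4) shows that $P_a$ is a multiple of $(\omega\cdot k)(\omega\cdot A\xi)$. Then
$$\det(C+aa^\top)=\det C+a\cdot(\operatorname{adj}C)a$$
vanishes on $U$, so $C$ has rank at most one. Since $P_a$ has real linear factors, $C=-pp^\top$ for some $p\in\mathbb R^3$, and $P=(s-p\cdot\omega)(s+p\cdot\omega)$. After shrinking $U$ and choosing the sign of $p$, the vector $k$ is parallel to $a-p$ for all $a\in U$.

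By (2.4), $\omega\cdot k$ divides $k\times Z_a$. Thus $(a-p)\times Z(\omega,p\cdot\omega)=0$ whenever $a\in U$ and $(a-p)\cdot\omega=0$. For an open set of $\omega$, these vectors $a-p$ span a plane, so $Z(\omega,p\cdot\omega)=0$. Hence $s-p\cdot\omega$ divides both $Z$ and $P$, a contradiction. ∎

**Lemma B.2.** *If $B$ has rank three, there are a constant real symmetric matrix $H$ and a linear map $n\colon\mathbb R^4\to\mathbb R^3$ with $C=\operatorname{adj}H$ and*
$$sm+\omega\times Hm=\omega\times n. \tag{B.1}$$
*Moreover, the matrix $T$ in (2.5) is a multiple of $aa^\top+C+[Ha]$.*

*Proof.* Formula (2.5) is invariant under rescaling $T$, so we may assume $\omega\cdot T\omega=P_a$. Then $T=aa^\top+C+[z]$ with a smooth vector field $z(a)$. The form $q=\omega\cdot Y\omega$ is coprime to $P_a$, and
$$Z_a=P_a\,(Y\omega-\omega\times a)-q\,T\omega. \tag{B.2}$$
Define the matrix $\Delta(a)$ by $\Delta\theta=\partial_\theta z+a\times\theta$, where $\partial_\theta=\theta\cdot\nabla_a$, and put $\Gamma=T^\top$.

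*Step 1: $\Gamma\Delta$ is scalar.* Let $\theta=\omega\times x$ with a fixed vector $x$. Then $\partial_\theta$ annihilates $Z_a$ and $P_a$, and $(\partial_\theta T)\omega=\Delta\theta\times\omega$. We apply $\partial_\theta$ to (B.2), take the vector product with $T\omega$, and cancel $q$. This shows that $P_a$ divides
$$T\omega\times(\Delta\theta\times\omega)=P_a\,\Delta\theta-(T\omega\cdot\Delta\theta)\,\omega .$$
So $P_a$ divides $T\omega\cdot\Delta(\omega\times x)$ for every $x$. That is, $(\Delta^\top T\omega)\times\omega=P_a\,y$ with a vector $y$ independent of $\omega$. The scalar product with $\omega$ gives $y=0$. Therefore,
$$\Gamma\Delta=\kappa(a)\,\mathrm{Id}. \tag{B.3}$$

*Step 2: $\Gamma=\operatorname{adj}\Delta$.* For constant vectors $\theta$ and $\eta$, the definitions give
$$\partial_\theta\Gamma=2\theta a^\top-[\Delta\theta],\qquad (\partial_\theta\Delta)\eta-(\partial_\eta\Delta)\theta=2\,\theta\times\eta. \tag{B.4}$$
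We differentiate $\Gamma\Delta\eta=\kappa\eta$ in the direction $\theta$ and antisymmetrize in $\theta$ and $\eta$. With $\Delta\theta\times\Delta\eta=(\operatorname{adj}\Delta)^\top(\theta\times\eta)$, this yields
$$\Gamma-(\operatorname{adj}\Delta)^\top=-\big[\tfrac12\nabla\kappa+\Delta^\top a\big]. \tag{B.5}$$
So $\operatorname{adj}\Delta$ has the same nonzero symmetric part as $\Gamma$, and $\Delta$ has rank at least two.

If $\kappa(a)=0$, then $T$ has rank one by (B.3), and (2.5) has a linear denominator, which is excluded. Thus $\Gamma=\kappa\Delta^{-1}$. Comparing symmetric parts gives $\kappa=\det\Delta$ and $\Gamma=\operatorname{adj}\Delta$. Equation (B.5) now reads
$$2z=\tfrac12\nabla\kappa+\Delta^\top a. \tag{B.6}$$

*Step 3: $\Delta=H+[a]$ with constant $H$.* Write $\Delta=H+[c]$ with $H(a)$ symmetric. The identity
$$\operatorname{adj}(H+[c])=\operatorname{adj}H+cc^\top-[Hc] \tag{B.7}$$
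shows that $z=Hc=\Delta^\top c$. From $\kappa^2=\det\Gamma$ and (B.4), we get
$$\partial_\theta\kappa=\tfrac12\operatorname{tr}(\Delta\,\partial_\theta\Gamma)=(a+c)\cdot\Delta\theta .$$
Inserting both into (B.6) gives $\Delta^\top(a-c)=0$. So $c=a$, $z=Ha$, and $\operatorname{adj}H=C$.

By (B.4), $\partial_\theta\Gamma=\theta a^\top+a\theta^\top-[H\theta]$. By (B.7), this is the derivative of $\operatorname{adj}$ at $\Delta$ in the direction $[\theta]$. The derivative of $\operatorname{adj}$ at an invertible matrix is injective. Hence $\partial_\theta\Delta=[\theta]$, and $H$ is constant.

*Step 4.* By (2.5) and (B.3),
$$(a\cdot\omega)\,m_a+\omega\times Hm_a=\omega\times\Delta^\top m_a=\omega\times\Delta^\top Y\omega$$
is a polynomial in $\omega$ for every $a\in U$. By Lemma A.1, $sm+\omega\times Hm$ is then a polynomial. It is homogeneous of degree two and orthogonal to $\omega$, so it has the form $\omega\times n$. ∎

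**Lemma B.3.** *The rank of $B$ is not three.*

*Proof.* Otherwise, Lemma B.2 applies. On $\omega^\perp$, the map $[\omega]H$ has trace zero and determinant $\omega\cdot C\omega$, so its square is $-\omega\cdot C\omega$ times the identity. Applying $s-[\omega]H$ to (B.1) therefore gives
$$Z=\omega\times W,\qquad W=sn-H(\omega\times n).$$
Let $w=\partial_sn$ and $\ell=sw-H(\omega\times w)$, and write $n=\ell+2C\omega+L\omega$ with a constant matrix $L$. By (B.1),
$$Z\cdot\ell=w\cdot(sZ+\omega\times HZ)=P\det(\omega,n,w).$$
Since $\partial_sW-\nabla_\omega P=2\ell+L\omega$, equation (2.1) becomes
$$P\,\omega\cdot\operatorname{curl}W=2P\det(\omega,n,w)+Z\cdot L\omega. \tag{B.8}$$

So $P$ divides $Z\cdot L\omega$. By (B.2), the quadratic forms $T\omega\cdot L\omega$ and $P_a$ are then linearly dependent for $a\in U$. This extends to all $a\in\mathbb R^3$, because $T=aa^\top+C+[Ha]$ is a polynomial in $a$. The leading terms for large $a$ show that $L^\top a$ is parallel to $a$ for every $a$. Hence $L$ is scalar. Since $n$ is only determined up to a multiple of $\omega$, we may take $L=0$.

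With $N\omega=2C\omega-H(\omega\times w)$ and $V=H(\omega\times N\omega)$, we now have $n=sw+N\omega$ and
$$W=s^2w+2s\big(C\omega-H(\omega\times w)\big)-V .$$
Since $\operatorname{curl}(H(\omega\times w))=Hw-(\operatorname{tr}H)w$, comparing powers of $s$ in (B.8) gives
$$Hw=(\operatorname{tr}H)\,w,\qquad \omega\cdot\operatorname{curl}V=-2\det(\omega,N\omega,w). \tag{B.9}$$
We show that $Z/P$ is not reduced in any of the resulting cases.

- Let $w=0$. We diagonalize $H$ and find $V=2(t_1\omega_2\omega_3,\,t_2\omega_3\omega_1,\,t_3\omega_1\omega_2)$, where $t_1=H_1^2(H_2-H_3)$ and $t_2,t_3$ arise by cyclic permutation. By (B.9), all $t_j$ have the same value $t$. The entries $C_1=H_2H_3$, $C_2=H_3H_1$, $C_3=H_1H_2$ satisfy $\sum_jC_j^2t_j=0$. As they are real, $C=0$ or $t=0$. If $t=0$ and, say, $C_3\ne0$, then $H_1=H_2=H_3$. So $C$ is scalar in either case, and $Z=0$.

- Let $w\ne0$. By (B.9), there are coordinates with $w=\beta e_3$ and $H=\operatorname{diag}(h,-h,l)$. Then
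$$V=\begin{pmatrix}h^2\omega_3\big(\beta\omega_1-2(h+l)\omega_2\big)\\ h^2\omega_3\big(\beta\omega_2-2(h-l)\omega_1\big)\\ hl\big(4l\omega_1\omega_2-\beta(\omega_1^2-\omega_2^2)\big)\end{pmatrix}.$$
If $h=0$, then $W=s^2w$ and $P=s^2$. If $h\ne0$, then (B.9) at $\omega=e_3$ gives $4h^2l=0$, so $l=0$. At $\omega=e_1$, it then gives $h^2=\beta^2$. Consequently,
$$P=(s-\beta\omega_3)(s+\beta\omega_3),\qquad W=\beta(s-\beta\omega_3)\begin{pmatrix}-2h\omega_2\\-2h\omega_1\\ s-\beta\omega_3\end{pmatrix}-\beta^3\omega_3\,\omega,$$
so $s-\beta\omega_3$ divides both $P$ and $Z=\omega\times W$. ∎
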